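\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\k}{\Bbbk}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\Simp}{\mathsf{L}}
\newcommand{\uP}{\underline{P}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\hb}{\mathrm{hb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rH}{\mathrm{H}}
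\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Wall-crossing and modular category $\mathcal{O}$]{Lie algebra homology, wall-crossing, and extensions in modular category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group in positive characteristic, with Lie algebra $\g$, Borel subgroup $B$ and maximal torus $T \subset B$. Riche and Situ have shown that, under Lusztig's conjecture, periodic Kazhdan--Lusztig polynomials give the dimensions of the extension groups from simple to costandard objects in the principal block of $(\g,B)$-modules. Their proof relies on localization and Koszul duality. We give a short proof based on translation functors. The key point is that these extension groups depend only on the restriction of the first argument to $G_1T$, which allows a classical argument of Vogan to be applied.
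\end{abstract}

\maketitle

{\setcounter{tocdepth}{1} \tableofcontents}

\section{Introduction}

\subsection{Kazhdan--Lusztig polynomials and extension groups}

Let $G$ be a connected reductive group over an algebraically closed field $\k$ of characteristic $p>0$. Fix a Borel subgroup $B$ and a maximal torus $T \subset B$, and write $\g$ for the Lie algebra of $G$ and $G_1$ for its Frobenius kernel. Lusztig's conjecture~\cite{Lus80a,Lus80b} describes the characters of simple modules for $G$ and $G_1T$ through values of polynomials attached to the affine Weyl group $W_\aff$. It is a theorem for large $p$, see~\cite{AJS94,Fie12}. When it holds, the individual coefficients of these polynomials are dimensions of extension groups from simple to costandard objects. This is due to Andersen~\cite{And86} for $G$ and to Cline--Parshall--Scott~\cite{CPS92} for $G_1T$; the model for both results is work of Vogan~\cite{Vog79} in characteristic $0$.

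Riche and Situ~\cite{RS25} have established a third result of this kind, for the category $\Mod(\g,B)$ of strongly $B$-equivariant $\g$-modules, or ``modular category $\mathcal{O}$.'' Their argument combines equivariant localization theorems, an affine braid group action on coherent sheaves, a torus-equivariant Koszul duality, and the Loewy series of baby Verma modules. In this note we prove their theorem without any of these tools.

\subsection{Statement}

We write $\Simp(\lambda)$ and $\nabla(\lambda)$ for the simple and costandard $(\g,B)$-modules of highest weight $\lambda$, and $p_{y,w}$ for the periodic polynomials, normalized as in~\cite[\S 4]{Soe97}. The definitions are recalled in \S\S\ref{ss:simples}--\ref{ss:costandard} and~\S\ref{ss:periodic}. Let $h$ be the Coxeter number of $G$.

As in~\cite{RS25}, the phrase \emph{Lusztig's conjecture holds} refers to the equivalent conditions of~\cite[Proposition~II.C.17(a)]{Jan03}. Besides the character formula for simple $G_1T$-modules, these include the following condition, numbered (ii) there. It is the form in which we use the hypothesis.
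\begin{enumerate}
\item[(V)] If $L$ is a simple module in the principal block of $G_1T$, and $\Theta_s$ is a wall-crossing functor with $\Theta_s L \neq 0$, then the $G_1T$-module $\rad(\Theta_s L)/\soc(\Theta_s L)$ is semisimple.
\end{enumerate}

\begin{thm}[{\cite[Theorem~1.1]{RS25}}]
\label{thm:main}
Suppose that $p>h$ and that Lusztig's conjecture holds. For all $y,w \in W_\aff$,
\[
\sum_{m \geq 0} \dim \Ext^m_{\Mod(\g,B)} \bigl( \Simp(w \bullet 0), \nabla(y \bullet 0) \bigr) \, v^m = p_{y,w}(v).
\]
\end{thm}

\subsection{Description of the proof}

The classical proofs for $G$ and $G_1T$ proceed by splitting the ``heart'' $\rad(\Theta_s L)/\soc(\Theta_s L)$ into simple modules. This approach is set aside in~\cite[\S 1.4]{RS25}, because the heart is usually not semisimple as a $(\g,B)$-module. Our observation is that it does not need to be. An adjunction shows that
\[
\Ext^m_{\Mod(\g,B)}(M,\nabla(\lambda)) \cong \bigl( \rH_m(\n^-,M)_\lambda \bigr)^*,
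\]
where $\n^-$ is the nilradical of the opposite Borel subalgebra. The right-hand side involves only the actions of $\n^-$ and $T$ on $M$. Hence a splitting over $G_1T$, as provided by (V), is enough.

We record the dimensions of these groups in an element $\pi(M)$ of Lusztig's periodic module, and make two computations. First, a weight argument shows that Lusztig's generators $E_\nu$ are of the form $\pi(L)$, where $L$ is simple and satisfies a parity vanishing condition. Second, long exact sequences show that, for any simple $L$ satisfying this condition, the Hecke generator $C_s$ either rescales $\pi(L)$ or sends it to $\pi$ of the heart. By (V), the latter is a sum of elements of the same kind as $\pi(L)$. It follows that each self-dual element is a combination of the $\pi(L)$ with self-dual coefficients. A look at $\rH_0$ then identifies the $\pi(L)$ with the canonical basis.

\subsection{Relation with earlier work}

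The passage to $\n^-$-homology is classical for complex Lie algebras, and for $(\g,B)$-modules an equivalent statement is the first step of~\cite{RS25} (see \S 2.7 there); we give a direct proof. The weight argument in Lemma~\ref{lem:Kostant} is the modular form of Kostant's theorem~\cite{Kos61} for the lowest alcove, known from~\cite{FP86,PT02,UGA09}. The exact sequences in Proposition~\ref{prop:Vogan} follow Vogan~\cite{Vog79} and the modular adaptations in~\cite{And86,CPS92} and~\cite[Chap.~II.C]{Jan03}. What is new here, to our knowledge, is the remark that (V) suffices to run this argument for $(\g,B)$-modules, and the resulting proof of Theorem~\ref{thm:main}. We take only definitions from~\cite{RS25}, and we do not use the known $\Ext$ formulas for $G$ or $G_1T$.

\subsection{Contents}

Section~\ref{sec:gB} relates extension groups to Lie algebra homology. Section~\ref{sec:translation} collects the properties of translation functors that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dim}.

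\subsection{Notation and conventions}

Let $\X$ be the character lattice of $T$, $\Phi$ the root system and $W$ the Weyl group. The positive roots $\Phi^+$ are the roots of $B$ (so our $B$ is the group $B^+$ of~\cite{Jan03}). They determine the half-sum $\rho$ and the dominance order $\preceq$. We write $\b$ for the Lie algebra of $B$, $U$ for the unipotent radical of $B$, and $\n^-$ for the sum of the negative root spaces.

The group $W_\aff = W \ltimes \Z\Phi$ has Coxeter generators $S_\aff$ and length function $\ell$. Translation by $\nu \in \X$ is denoted $t_\nu$, and the dot-action is given by $(x t_\nu) \bullet \lambda = x(\lambda+p\nu+\rho)-\rho$ for $x \in W$. If $p>h$, $y \in W_\aff$ and $s \in S_\aff$, then $y \bullet 0$ and $ys \bullet 0$ differ by a nonzero multiple of a root; we write $y \prec ys$ when $y \bullet 0 \prec ys \bullet 0$.

Unless indicated otherwise, $\Hom$ and $\Ext$ are taken in $\Mod(\g,B)$.

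\section{\texorpdfstring{$(\g,B)$}{(g,B)}-modules}
\label{sec:gB}

In this section $p$ is arbitrary.

\subsection{Verma modules and simple modules}
\label{ss:simples}

A \emph{$(\g,B)$-module} is a $\sU(\g)$-module with a compatible rational action of $B$, such that the two resulting actions of $\b$ agree. The forgetful functor $\Mod(\g,B) \to \Rep(B)$ has the exact left adjoint
\[
F \mapsto \Delta(F) := \sU(\g) \otimes_{\sU(\b)} F.
\]
The objects $\Delta(F)$ with $F$ finite-dimensional generate $\Mod(\g,B)$, which is therefore a Grothendieck category. Each of them has a finite filtration by Verma modules $\Delta(\lambda) := \Delta(\k_\lambda)$.

The $G_1B$-modules are the $(\g,B)$-modules that are restricted as $\g$-modules. In particular the simple $G_1B$-module of highest weight $\lambda$ is the unique simple quotient $\Simp(\lambda)$ of $\Delta(\lambda)$. By~\cite[Proposition~II.9.6]{Jan03}, the modules $\Simp(\lambda)$ are finite-dimensional, and their restrictions to $G_1T$ are exactly the simple $G_1T$-modules. Moreover $\Simp(\lambda+p\nu) \cong \Simp(\lambda) \otimes \k_{p\nu}$, and $\Simp(\lambda)$ extends to $G$ if $\lambda$ is dominant and restricted.

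\subsection{Costandard modules}
\label{ss:costandard}

Let $\Mod^T(\n^-)$ be the category of $\X$-graded $\sU(\n^-)$-modules. We recall the definition of $\nabla(\lambda)$ from~\cite[\S 2.5]{RS25}. One regards $(\g,B)$-modules as modules for the ``hybrid'' algebra $\sU^\hb = \sU(\n^-) \otimes \Dist(B)$, and $\nabla(\lambda)$ is the graded dual of
\[
\sU^\hb \otimes_{\sU(\n^-) \otimes \Dist(T)} \k_{-\lambda}.
\]
By transposition, a morphism $M \to \nabla(\lambda)$ is the same as a morphism from this induced module to $M^*$, that is, a linear form on $M$ of weight $-\lambda$ which kills $\n^- M$. Thus $\nabla(\lambda)$ is characterized by the functorial isomorphism
\begin{equation}
\label{eqn:univ}
\Hom(M,\nabla(\lambda)) \cong \Hom_{\Mod^T(\n^-)}(M,\k_\lambda) = \bigl( (M/\n^- M)_\lambda \bigr)^*.
\end{equation}
The weights of $\nabla(\lambda)$ are $\preceq \lambda$, and $\lambda$ has multiplicity one. So~\eqref{eqn:univ} gives
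\begin{equation}
\label{eqn:End}
\End(\nabla(\lambda)) = \k, \qquad \Hom(\Delta(\lambda),\nabla(\lambda)) = \k.
\end{equation}

\begin{lem}
\label{lem:adjoint}
The restriction functor $\Mod(\g,B) \to \Mod^T(\n^-)$ has an exact right adjoint $E \mapsto \nabla(E)$. It satisfies $\nabla(\k_\lambda) \cong \nabla(\lambda)$, and $\nabla(V \otimes E) \cong V \otimes \nabla(E)$ for any finite-dimensional $G$-module $V$.
\end{lem}

\begin{proof}
Restriction is a functor between Grothendieck categories which preserves colimits, so it has a right adjoint $\nabla$. For $F \in \Rep(B)$ we have $\Delta(F) \cong \sU(\n^-) \otimes F$ in $\Mod^T(\n^-)$, whence
\[
\Hom_B(F,\nabla(E)) \cong \Hom(\Delta(F),\nabla(E)) \cong \Hom_T(F,E).
\]
So $\nabla(E) \cong \Ind_T^B(E)$ as a $B$-module, functorially in $E$. Since $\Rep(T)$ is semisimple, $\nabla$ is exact. The first isomorphism in the statement is~\eqref{eqn:univ}. The second one is obtained by passing to right adjoints, since restriction commutes with $V^* \otimes (-)$.
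\end{proof}

\subsection{Extensions and Lie algebra homology}

Recall that the homology $\rH_\bullet(\n^-,M)$ is computed by the Chevalley--Eilenberg complex $\bigwedge^\bullet \n^- \otimes M$, which is $\X$-graded if $M$ is.

\begin{prop}
\label{prop:homology}
For $M \in \Mod(\g,B)$, $\lambda \in \X$ and $m \geq 0$ we have
\[
\Ext^m(M,\nabla(\lambda)) \cong \bigl( \rH_m(\n^-,M)_\lambda \bigr)^*.
\]
\end{prop}

\begin{proof}
Both functors in the adjunction of Lemma~\ref{lem:adjoint} are exact, so the left-hand side is $\Ext^m_{\Mod^T(\n^-)}(M,\k_\lambda)$. If $F_\bullet \to M$ is a graded free resolution over $\sU(\n^-)$, this is the cohomology of the dual of the complex $(F_\bullet/\n^- F_\bullet)_\lambda$, whose homology is $\rH_\bullet(\n^-,M)_\lambda$.
\end{proof}

\subsection{Reduction to the simply connected case}

Let $G_{\mathrm{sc}}$ be the simply connected cover of the derived subgroup of $G$. The morphism $G_{\mathrm{sc}} \to G$ identifies the respective groups $U$, Lie algebras $\n^-$ and lattices $\Z\Phi$. For $w \in W_\aff$ the weights of $\Simp(w \bullet 0)$ lie in $\Z\Phi$, so pullback does not change its weight spaces. Its submodules, for either group, are the graded subspaces stable under $U$ and $\n^-$. Its pullback is therefore the simple module of highest weight $w \bullet 0$. Consequently the characters that Lusztig's conjecture describes are the same for $G$ and $G_{\mathrm{sc}}$. By Proposition~\ref{prop:homology}, so are the dimensions in Theorem~\ref{thm:main}.

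\section{Translation functors}
\label{sec:translation}

From now on $G$ is semisimple and simply connected, and $p>h$. For $w \in W_\aff$ we set $\Simp_w = \Simp(w \bullet 0)$ and $\nabla_w = \nabla(w \bullet 0)$. The arguments in this section are the usual ones (compare~\cite[Chap.~II.7]{Jan03}), and do not depend on Lusztig's conjecture.

\subsection{Blocks and wall-crossing functors}

The algebra $\sU(\g)^G$ acts on each $(\g,B)$-module by endomorphisms, and on $\Delta(\lambda)$ by a character $\chi_\lambda$. By the modular Harish-Chandra theorem~\cite[\S 9]{Jan98}, we have $\chi_\lambda=\chi_\mu$ if and only if $\mu \in W \bullet \lambda + p\X$. In view of the generators described in~\S\ref{ss:simples}, any $(\g,B)$-module is the direct sum of its generalized eigenspaces for $\sU(\g)^G$. It also decomposes according to the classes of its weights modulo $\Z\Phi$.

Let $\Mod_\lambda(\g,B)$ be the direct factor of $\Mod(\g,B)$ attached to $\chi_\lambda$ and $\lambda+\Z\Phi$, and let $\pr_\lambda$ be the projection onto it. This factor contains $\Delta(\lambda)$ and $\Simp(\lambda)$, and also $\nabla(\lambda)$ by~\eqref{eqn:End}. Since $p>h$ we have $p\X \cap \Z\Phi = p\Z\Phi$. So $\lambda$ and $\mu$ define the same factor if and only if $\mu \in W_\aff \bullet \lambda$.

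Fix $s \in S_\aff$. Choose a weight $\mu$ in the closure of the lowest $p$-alcove whose stabilizer in $W_\aff$ is $\{1,s\}$, see~\cite[\S II.6.3]{Jan03}. Let $V$ be the simple $G$-module with extremal weight $\mu$. The functors
\begin{align*}
\sfT &= \pr_\mu(V \otimes -) : \Mod_0(\g,B) \to \Mod_\mu(\g,B), \\
\sfT' &= \pr_0(V^* \otimes -) : \Mod_\mu(\g,B) \to \Mod_0(\g,B)
\end{align*}
are exact and biadjoint. We set $\Theta_s = \sfT' \circ \sfT$, and denote the adjunction morphisms by $\eta : \id \to \Theta_s$ and $\epsilon : \Theta_s \to \id$.

\subsection{The case of costandard modules}

\begin{lem}
\label{lem:Theta-nabla}
If $y \prec ys$, there is an exact sequence
\[
0 \to \nabla_y \xrightarrow{\ \eta\ } \Theta_s \nabla_y \to \nabla_{ys} \to 0.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:adjoint}, $V \otimes \nabla(\lambda)$ has a filtration with subquotients $\nabla(\xi)$, where $\xi$ runs over the weights of $V \otimes \k_\lambda$ with multiplicities, and lower weights come first. The same holds for $V^*$. By~\cite[Lemma~II.7.7]{Jan03}, the only weight of $V \otimes \k_{y \bullet 0}$ in $W_\aff \bullet \mu$ is $y \bullet \mu$; the only weights of $V^* \otimes \k_{y \bullet \mu}$ in $W_\aff \bullet 0$ are $y \bullet 0$ and $ys \bullet 0$; and all of these have multiplicity one. Hence $\sfT \nabla_y \cong \nabla(y \bullet \mu)$, and $\Theta_s \nabla_y$ is an extension of $\nabla_{ys}$ by $\nabla_y$. By~\eqref{eqn:End} the space $\Hom(\nabla_y,\Theta_s \nabla_y) \cong \End(\sfT \nabla_y)$ is spanned by $\eta$, so the inclusion of $\nabla_y$ is a nonzero multiple of $\eta$.
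\end{proof}

\begin{corollary}
\label{cor:les}
If $y \prec ys$ and $M \in \Mod_0(\g,B)$, there is a long exact sequence
\begin{multline*}
\cdots \to \Ext^m(M,\nabla_y) \xrightarrow{\ \epsilon_M^*\ } \Ext^m(\Theta_s M,\nabla_y) \\
\to \Ext^m(M,\nabla_{ys}) \to \Ext^{m+1}(M,\nabla_y) \to \cdots.
\end{multline*}
\end{corollary}

\begin{proof}
Apply $\Hom(M,-)$ to the sequence of Lemma~\ref{lem:Theta-nabla}, and use the adjunction isomorphisms
\[
\Ext^m(M,\Theta_s \nabla_y) \cong \Ext^m(\sfT M,\sfT \nabla_y) \cong \Ext^m(\Theta_s M,\nabla_y).
\]
For $f \in \Ext^m(M,\nabla_y)$, they match $\eta \circ f$ with $\sfT(f)$, and $\sfT(f)$ with $f \circ \epsilon_M$.
\end{proof}

\subsection{The case of simple modules}

The functors $\sfT$ and $\sfT'$ preserve finite-dimensional $G_1B$-modules. For such a module, $\pr_\lambda$ selects the summand whose composition factors have highest weights in $W_\aff \bullet \lambda$. So after restriction to $G_1T$ we recover the translation functors of~\cite[\S II.9.22]{Jan03}. We use two facts from there. First, $\sfT \Simp_w$ is $\Simp(w \bullet \mu)$ if $w \prec ws$, and is $0$ otherwise. Second, $\sfT \circ \sfT'$ multiplies characters by $2$, as one reads off from the translates of baby Verma modules.

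\begin{lem}
\label{lem:heart}
Let $L=\Simp_w$, and assume that $\Theta_s L \neq 0$. Then $\eta_L$ is injective and $\epsilon_L$ is surjective. The socle and the radical of the $G_1T$-module $\Theta_s L$ are $\im(\eta_L)$ and $\ker(\epsilon_L)$ respectively. We have $\im(\eta_L) \subset \ker(\epsilon_L)$, and the $G_1B$-module
\[
Q_s(L) := \ker(\epsilon_L)/\im(\eta_L)
\]
is killed by $\Theta_s$.
\end{lem}

\begin{proof}
The maps $\eta_L$ and $\epsilon_L$ are nonzero, since they correspond to the identity of $\sfT L$. By adjunction and the first fact, $\Hom_{G_1T}(\Simp_z,\Theta_s L)$ and $\Hom_{G_1T}(\Theta_s L,\Simp_z)$ have dimension $1$ if $z=w$, and vanish otherwise. This proves the assertions on $\eta_L$, $\epsilon_L$, the socle and the radical. By the second fact, $\ch \Theta_s^2 L = 2 \ch \Theta_s L$, so $\Theta_s L \not\cong L$. The radical is therefore nonzero, and contains the simple socle. Finally, $\ch \Theta_s Q_s(L) = \ch \Theta_s^2 L - 2 \ch \Theta_s L = 0$.
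\end{proof}

Condition (V) thus says that $Q_s(L)$ is semisimple \emph{as a $G_1T$-module}.

\section{Dimensions of extension groups}
\label{sec:dim}

\subsection{The periodic module}
\label{ss:periodic}

We follow~\cite[\S 4]{Soe97}. Consider the fundamental alcove
\[
A^+ = \{\xi \in \mathbb{R} \otimes \X \mid 0 < \langle \xi,\alpha^\vee \rangle < 1 \text{ for all } \alpha \in \Phi^+\}.
\]
The map $y \mapsto A_y := y(A^+)$ is a bijection from $W_\aff$ to the set of alcoves, and $y \bullet 0 + \rho \in pA_y$.

Let $\sH$ be the Hecke algebra of $W_\aff$ over $\Z[v,v^{-1}]$. It is generated by the elements $C_s = H_s+v$ ($s \in S_\aff$). Its bar involution fixes these elements and sends $v$ to $v^{-1}$. The periodic module $\sP$ is the free $\Z[v,v^{-1}]$-module on the set of alcoves, with the right action of $\sH$ given by
\begin{equation}
\label{eqn:action}
A_y C_s = A_{ys} + v A_y, \qquad A_{ys} C_s = A_y + v^{-1} A_{ys} \qquad \text{if } y \prec ys.
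\end{equation}
Let $\sP^\circ \subset \sP$ be the $\sH$-submodule generated by the elements
\[
E_\nu = \sum_{x \in W} v^{\ell(x)} \bigl( \nu + x(A^+) \bigr) \qquad (\nu \in \X).
\]
The periodic polynomials are defined by the following result of Lusztig~\cite{Lus80b}, in the form given in~\cite[Theorem~4.3]{Soe97}. There is a unique involution of $\sP^\circ$ which is semilinear for the bar involution of $\sH$ and fixes each $E_\nu$; its fixed points are called self-dual. For each $w \in W_\aff$ there is a unique self-dual element $\uP_w \in \sP^\circ$ such that
\begin{equation}
\label{eqn:P-degree}
\uP_w \in A_w + \sum_y v\Z[v] A_y.
\end{equation}
One then writes $\uP_w = \sum_y p_{y,w} A_y$.

Set $R = \Z[v+v^{-1}]$, the ring of Laurent polynomials invariant under $v \mapsto v^{-1}$.

\begin{lem}
\label{lem:self-dual}
Any self-dual $P \in \sP^\circ$ is an $R$-linear combination of elements $E_\nu C_{s_1} \cdots C_{s_r}$ with $\nu \in \X$, $r \geq 0$ and $s_1,\dots,s_r \in S_\aff$.
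\end{lem}

\begin{proof}
These elements are self-dual, and span $\sP^\circ$ over $\Z[v,v^{-1}] = R \oplus vR$. So $P = P'+vP''$, where $P'$ and $P''$ are such combinations. Self-duality of $P$ gives $(v-v^{-1})P''=0$, hence $P''=0$.
\end{proof}

\subsection{Poincar\'e polynomials}

For a finite-dimensional $G_1B$-module $M$ in $\Mod_0(\g,B)$, we set
\[
\pi_y(M) = \sum_{m \geq 0} \dim \Ext^m(M,\nabla_y) \, v^m, \qquad \pi(M) = \sum_{y \in W_\aff} \pi_y(M) A_y.
\]
By Proposition~\ref{prop:homology} these sums are finite, so $\pi(M) \in \sP$. Theorem~\ref{thm:main} asserts that $\pi(\Simp_w) = \uP_w$. We say that $M$ is \emph{parity} if the class of $m+\ell(y)$ modulo $2$ is the same for all pairs $(m,y)$ such that $\Ext^m(M,\nabla_y) \neq 0$.

\begin{lem}
\label{lem:pi}
\begin{enumerate}
\item
\label{it:additive}
If $M \cong \bigoplus_i \Simp_{z_i}$ as $G_1T$-modules, then $\pi(M) = \sum_i \pi(\Simp_{z_i})$. If moreover $M$ is parity, then so is each $\Simp_{z_i}$.
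\item
\label{it:degree}
For any $z \in W_\aff$ we have $\pi(\Simp_z) \in A_z + \sum_y v\Z[v] A_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts follow from Proposition~\ref{prop:homology}. In~\eqref{it:additive}, the given isomorphism is in particular one of $\X$-graded $\n^-$-modules, and homology commutes with direct sums. For~\eqref{it:degree}, the module $\Simp_z$ is generated over $\n^-$ by its highest weight line, so $\rH_0(\n^-,\Simp_z) = \k_{z \bullet 0}$.
\end{proof}

\subsection{Translates of the fundamental alcove}

\begin{lem}
\label{lem:Kostant}
Let $\nu \in \X$, and let $w \in W_\aff$ be such that $A_w = \nu+A^+$. Then $\pi(\Simp_w) = E_\nu$, and $\Simp_w$ is parity.
\end{lem}

\begin{proof}
We have $w \bullet 0 = \lambda+p\nu$ with $\lambda+\rho \in pA^+$. In particular $\lambda$ is dominant and restricted, so $\ch \Simp(\lambda)$ is $W$-invariant. The complex $\bigwedge^\bullet \n^- \otimes \Simp_w$ has total character $e^{p\nu-\rho} f$, where
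\[
f = \ch \Simp(\lambda) \cdot \prod_{\alpha \in \Phi^+} (e^{\alpha/2}+e^{-\alpha/2}).
\]
Here $f$ is $W$-invariant, its weights are $\preceq \lambda+\rho$, and $\lambda+\rho$ has multiplicity one. Each coroot is $W$-conjugate to a dominant coroot $\beta^\vee$, and $\langle \lambda+\rho,\beta^\vee \rangle < p$. Hence each weight $\xi$ of $f$ satisfies $|\langle \xi,\alpha^\vee \rangle| < p$ for all $\alpha \in \Phi$.

If $y \bullet 0$ is a weight of the complex, we can apply this to $\xi = y \bullet 0+\rho-p\nu$, which lies in $p(A_y-\nu)$. We find that $A_y = \nu+x(A^+)$ for some $x \in W$.

Conversely, suppose that $A_y = \nu+x(A^+)$. Then $y = t_\nu x t_{-\nu} w$, so $y \bullet 0 = x \bullet \lambda+p\nu$. The multiplicity of this weight in the complex is that of $x(\lambda+\rho)$ in $f$, which is one. It occurs in degree $\ell(x)$, because $x \bullet \lambda$ is the sum of $x(\lambda)$ and of the $\ell(x)$ negative roots in $x(\Phi^+)$. So $\pi_y(\Simp_w) = v^{\ell(x)}$ by Proposition~\ref{prop:homology}, and $\pi(\Simp_w)=E_\nu$. Finally $t_\nu x t_{-\nu}$ is a product of $\ell(x)$ reflections, so $\ell(x)+\ell(y) \equiv \ell(w) \pmod 2$.
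\end{proof}

\subsection{Crossing a wall}

\begin{prop}
\label{prop:Vogan}
Let $s \in S_\aff$, and let $L=\Simp_w$ be parity.
\begin{enumerate}
\item
\label{it:Vogan-1}
If $\Theta_s L = 0$, then $\pi(L) C_s = (v+v^{-1}) \pi(L)$.
\item
\label{it:Vogan-2}
If $\Theta_s L \neq 0$, then $\pi(L) C_s = \pi(Q_s(L))$, and $Q_s(L)$ is parity.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $y$ with $y \prec ys$. By~\eqref{eqn:action}, the coefficients of $A_y$ and $A_{ys}$ in $\pi(L) C_s$ are $c$ and $v^{-1} c$, where
\[
c = v \pi_y(L) + \pi_{ys}(L).
\]
Note also that, by Corollary~\ref{cor:les},
\begin{equation}
\label{eqn:killed}
\Theta_s M = 0 \quad \Longrightarrow \quad \pi_{ys}(M) = v^{-1} \pi_y(M).
\end{equation}
Taking $M=L$ proves~\eqref{it:Vogan-1}.

Now assume that $\Theta_s L \neq 0$, and set $K = \ker(\epsilon_L)$ and $Q=Q_s(L)$. By Lemma~\ref{lem:heart}, we can apply~\eqref{eqn:killed} to $Q$. So the formula in~\eqref{it:Vogan-2} reduces to the equality $\pi_y(Q)=c$. The same lemma provides exact sequences
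\[
0 \to K \to \Theta_s L \xrightarrow{\ \epsilon_L\ } L \to 0, \qquad 0 \to L \to K \to Q \to 0.
\]
Apply $\Hom(-,\nabla_y)$ to the first one, and compare with Corollary~\ref{cor:les}. Each of $\Ext^m(K,\nabla_y)$ and $\Ext^m(L,\nabla_{ys})$ is an extension of the kernel of $\epsilon_L^*$ in degree $m+1$ by its cokernel in degree $m$. Hence
\begin{equation}
\label{eqn:K}
\pi_y(K) = \pi_{ys}(L).
\end{equation}
The second one gives a long exact sequence
\begin{multline*}
\cdots \to \Ext^m(Q,\nabla_y) \to \Ext^m(K,\nabla_y) \\
\xrightarrow{\ r_m\ } \Ext^m(L,\nabla_y) \to \Ext^{m+1}(Q,\nabla_y) \to \cdots.
\end{multline*}
Since $L$ is parity, \eqref{eqn:K} shows that the source and the target of $r_m$ cannot both be nonzero. So all the maps $r_m$ vanish, and $\pi_y(Q) = \pi_y(K)+v\pi_y(L) = c$.

Finally, by~\eqref{eqn:action}, each term $v^{m'} A_{z'}$ of $v^m A_z C_s$ satisfies $m'+\ell(z') \equiv m+\ell(z)+1 \pmod 2$. As $\pi(Q)=\pi(L)C_s$, it follows that $Q$ is parity.
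\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sM \subset \sP$ be the $R$-span of the elements $\pi(\Simp_z)$, where $z$ runs over the elements of $W_\aff$ such that $\Simp_z$ is parity. By Lemma~\ref{lem:Kostant}, $\sM$ contains all the $E_\nu$.

We claim that $\sM$ is stable under each $C_s$. Let $L=\Simp_z$ be parity. By Proposition~\ref{prop:Vogan}, $\pi(L)C_s$ is equal either to $(v+v^{-1})\pi(L)$, or to $\pi(Q_s(L))$ with $Q_s(L)$ parity. In the second case $Q_s(L)$ is semisimple over $G_1T$ by (V), so $\pi(Q_s(L)) \in \sM$ by Lemma~\ref{lem:pi}\eqref{it:additive}. This proves the claim.

Let $w \in W_\aff$. By Lemma~\ref{lem:self-dual} we now have $\uP_w \in \sM$, so there is a finite sum
\[
\uP_w = \sum_z c_z \, \pi(\Simp_z) \qquad \text{with } c_z \in R.
\]
Let $d \geq 0$ be the largest integer such that $v^{-d}$ occurs in some $c_z$, and let $a_z \in \Z$ be its coefficient in $c_z$. By Lemma~\ref{lem:pi}\eqref{it:degree}, the coefficient of $v^{-d}$ in the right-hand side is $\sum_z a_z A_z$, which is nonzero. Comparing with~\eqref{eqn:P-degree}, we get $d=0$ and $\sum_z a_z A_z = A_w$. An element of $R$ with no negative power of $v$ is constant, so $c_z = a_z = \delta_{z,w}$ for all $z$. Thus $\pi(\Simp_w) = \uP_w$, as required.
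\end{proof}

\begin{rmk}
The role of Lemma~\ref{lem:pi}\eqref{it:additive} is already visible for $G=\mathrm{SL}_2$. Identify $\X$ with $\Z$, and let $s$ be the simple reflection outside $W$. The heart $Q_s(\k)$ is the simple $G$-module of highest weight $2p-2$. In $\Mod(\g,B)$ it is a nonsplit extension of $\Simp(-2)$ by $\Simp(2p-2)$. This extension splits over $G_1T$, so $\pi(Q_s(\k)) = \pi(\Simp(2p-2))+\pi(\Simp(-2))$. This is the identity $E_0 C_s = E_1+E_{-1}$ in $\sP$.
\end{rmk}

\end{document}
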